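# Hiai's concavity theorem by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai proved that $\operatorname{Tr} f(\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2})$ is jointly concave when $\Phi,\Psi$ are strictly positive linear maps, $p,q$ both lie in $[0,1]$ or both in $[-1,0]$, and $f(x^{p+q})$ is operator monotone. His proof uses Löwner's theorem and Epstein's method of Pick functions. We give a short proof of the full theorem that uses neither. The key fact is that a definite pencil of matrices of the form $A\otimes I+I\otimes B$ is diagonalized by a basis of product vectors. This reduces the problem to the convexity of $|\xi|^2/\tau$.

## 1. The theorem and earlier work

Let $\mathbb M_n$ be the complex $n\times n$ matrices and $\mathbb P_n$ the positive definite ones. A linear map is *strictly positive* if it sends positive definite matrices to positive definite matrices. Throughout, $\Phi:\mathbb M_n\to\mathbb M_l$ and $\Psi:\mathbb M_m\to\mathbb M_l$ are strictly positive. Complete positivity is not assumed.

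**Theorem A.** *Let $(p,q)\in[0,1]^2\cup[-1,0]^2$ with $(p,q)\ne(0,0)$, and put*
$$
G(A,B)=\bigl(\Phi(A^p)^{1/2}\,\Psi(B^q)\,\Phi(A^p)^{1/2}\bigr)^{1/(p+q)}.
$$
*For every nondecreasing concave $h:(0,\infty)\to\mathbb R$, the function $\operatorname{Tr}h(G(A,B))$ is jointly concave on $\mathbb P_n\times\mathbb P_m$.*

An operator monotone function on $(0,\infty)$ is nondecreasing and concave; a short proof is recalled at the end of Section 3. Taking $h(x)=\pm f(x^{p+q})$ therefore gives Hiai's theorem in full.

**Corollary** (Hiai [11, Theorem 2.1]). *For the same $p,q$, if $f(x^{p+q})$ is operator monotone on $(0,\infty)$, then*
$$
(A,B)\mapsto\operatorname{Tr}f\bigl(\Phi(A^p)^{1/2}\Psi(B^q)\Phi(A^p)^{1/2}\bigr)
$$
*is jointly concave. If $f(x^{p+q})$ is operator monotone decreasing, this function is jointly convex.*

Sections 2 and 3 contain the whole proof. Section 4 derives the other main theorem of [11], on operator means, from the same ingredients.

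### Known proofs

The theorem extends the concavity theorems of Lieb [14] and Epstein [8]. Two methods have been used for results of this kind.

*The analytic method.* Hiai's proof builds on [8, 9, 10]. It has five steps:

1. Reduce to $h(x)=x/(1+x)$ by Löwner's integral representation.
2. Continue the matrix function holomorphically to the upper half-plane.
3. Locate its spectrum in a sector.
4. Apply the reflection principle and Nevanlinna's representation of Pick functions.
5. For negative exponents, repeat the argument with nonlinear maps in place of $\Phi,\Psi$.

Carlen, Frank and Lieb [5] present this method for power functions and maps of the form $X\mapsto K^*XK$.

*The variational method.* Carlen and Lieb [6] deduced Epstein's theorem from Lieb's. Zhang [15] then gave a short proof of the two-variable theorem, again for power functions and maps $X\mapsto K^*XK$. For such maps, Huang [12] treated sums of smallest eigenvalues, and through them all symmetric monotone concave functions of the eigenvalues.

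Recently Zhou [16] obtained Horn-type inequalities for general positive maps. They include the concavity of the sums of smallest eigenvalues of $G$, from which Theorem A follows by majorization. However, his proof takes Hiai's theorem as an input.

### What is new

The contribution here is the proof, not the statement of Theorem A. To prove Hiai's theorem variationally, one needs the joint concavity of
$$
\operatorname{Tr}\Lambda(A^p)B^{1-p}
$$
for an arbitrary strictly positive map $\Lambda$. If $\Lambda$ is completely positive, this follows from Lieb's theorem by a Kraus decomposition. A general positive map has no such decomposition, and to my knowledge this case has been proved only by the analytic method.

Section 2 proves it by linear algebra, without assuming Lieb's or Epstein's theorem. Section 3 condenses the variational ideas of [12, 15, 16] into one formula and finishes the proof. None of the five analytic steps above is needed.

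### Standard facts used

Eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are listed in **increasing** order. Besides the spectral theorem and Schur complements, the proof of Theorem A uses two textbook facts [3, Chapters III and IV].

**Min–max.** For $X,Y>0$, the number $\lambda_j(XY)$ is nondecreasing in each of $X$ and $Y$. If $U$ is an $l\times k$ isometry, then $\lambda_j(X)\le\lambda_j(U^*XU)$ for $j\le k$.

**Young's inequality.** For $X,Y>0$, $0<p,q\le1$ and $\gamma=p+q$,
$$
\sum_j\lambda_j(XY)^{1/\gamma}\le \frac p\gamma\operatorname{Tr}X^{1/p}+\frac q\gamma\operatorname{Tr}Y^{1/q}. \tag{1}
$$
This is Hölder's inequality $\|X^{1/2}Y^{1/2}\|_{2/\gamma}\le\|X^{1/2}\|_{2/p}\|Y^{1/2}\|_{2/q}$ for Schatten norms, followed by the scalar arithmetic–geometric mean inequality.

## 2. The Lieb and Epstein theorems for positive maps

The following lemma is a special case of the completeness theorem for definite two-parameter eigenvalue problems; see Atkinson [2]. We prove it directly.

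**Lemma 1.** *Let $A\in\mathbb P_n$ and $B\in\mathbb P_k$, and let $H\in\mathbb M_n$ and $K\in\mathbb M_k$ be Hermitian. Put $A_t=A+tH$ and $B_t=B+tK$. There are vectors $x_j,y_j$ and real numbers $s_j$, independent of $t$, such that whenever $A_t,B_t>0$ we have $1+ts_j>0$ and*
$$
(A_t\otimes I+I\otimes B_t)^{-1}=\sum_{j=1}^{nk}\frac{x_jx_j^*\otimes y_jy_j^*}{1+ts_j}. \tag{2}
$$

*Proof.* Put $C=A\otimes I+I\otimes B$ and $L=H\otimes I+I\otimes K$. The operator $C^{-1}L$ is self-adjoint for the inner product $\langle u,Cv\rangle$. So its eigenspaces $\ker(L-sC)$, $s\in\mathbb R$, are mutually $C$-orthogonal and span the whole space.

Fix $s$. Since
$$
L-sC=(H-sA)\otimes I+I\otimes(K-sB),
$$
diagonalizing the Hermitian matrices $H-sA$ and $K-sB$ gives
$$
\ker(L-sC)=\bigoplus_{\mu\in\mathbb R}E_\mu\otimes F_\mu,
$$
where $E_\mu=\ker(H-sA-\mu I)$ and $F_\mu=\ker(K-sB+\mu I)$.

Choose an orthonormal basis of $E_\mu$ that diagonalizes the compression of $A$ to $E_\mu$. Do the same for $F_\mu$ and $B$. The products of these basis vectors form a $C$-orthogonal basis of $\ker(L-sC)$, because
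$$
\langle x\otimes y,\,C(x'\otimes y')\rangle=\langle x,Ax'\rangle\langle y,y'\rangle+\langle x,x'\rangle\langle y,By'\rangle .
$$
Indeed, for distinct products with the same $\mu$, both terms vanish by the choice of bases. For different values of $\mu$, we have $\langle x,x'\rangle=\langle y,y'\rangle=0$.

Collecting these bases and rescaling, we obtain a $C$-orthonormal basis $v_j=x_j\otimes y_j$ with $Lv_j=s_jCv_j$. The matrix $T$ with columns $v_j$ satisfies
$$
T^*(C+tL)T=\operatorname{diag}(1+ts_j).
$$
If $A_t,B_t>0$, this matrix is positive definite, and inverting it gives (2). ∎

**Proposition 2.** *Let $\Lambda:\mathbb M_n\to\mathbb M_k$ be strictly positive and let $0<p\le1$.*

*(a) The function $\operatorname{Tr}\Lambda(A^p)B^{1-p}$ is jointly concave on $\mathbb P_n\times\mathbb P_k$.*

*(b) The function $\operatorname{Tr}\Lambda(A^p)^{1/p}$ is concave on $\mathbb P_n$.*

*Proof.* Both functions are linear if $p=1$, so let $p<1$.

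(a) Define a linear functional on $\mathbb M_n\otimes\mathbb M_k$ by $\omega(X\otimes Y)=\operatorname{Tr}\Lambda(X)Y$. Following Ando's tensor product approach [1], consider the parallel sum of the commuting matrices $\mathbf A=A\otimes I$ and $\mathbf B=I\otimes B$:
$$
P(A,B)=\mathbf A\mathbf B(\mathbf A+\mathbf B)^{-1}=\mathbf A-\mathbf A(\mathbf A+\mathbf B)^{-1}\mathbf A .
$$
Along any line $(A_t,B_t)$, formula (2) gives
$$
\omega(P(A_t,B_t))=\operatorname{Tr}\Lambda(A_t)-\sum_j\frac{Q_j(A_tx_j)}{1+ts_j},
\qquad Q_j(\xi)=\langle y_j,\Lambda(\xi\xi^*)y_j\rangle . \tag{3}
$$
Since $\Lambda$ is positive, $Q_j(\xi)=\langle\xi,M_j\xi\rangle$ for some $M_j\ge0$. For $\tau>0$, the function
$$
\frac{Q_j(\xi)}{\tau}=\max_\eta\bigl\{2\operatorname{Re}\langle\eta,M_j\xi\rangle-\tau\langle\eta,M_j\eta\rangle\bigr\}
$$
is a maximum of linear functions of $(\xi,\tau)$, hence convex. Both $A_tx_j$ and $1+ts_j$ are affine in $t$, so (3) is concave in $t$. Thus $\omega(P(A,B))$ is jointly concave.

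For scalars $a,b>0$, the substitution $u=aw/b$ shows that
$$
\int_0^\infty\frac{a\cdot ub}{a+ub}\,u^{p-2}\,du=c_p\,a^pb^{1-p},
\qquad c_p=\int_0^\infty\frac{w^{p-1}}{1+w}\,dw\in(0,\infty).
$$
Apply this identity to the commuting pair $\mathbf A,\mathbf B$, and then apply $\omega$:
$$
\operatorname{Tr}\Lambda(A^p)B^{1-p}=\frac1{c_p}\int_0^\infty\omega(P(A,uB))\,u^{p-2}\,du .
$$
The integrand is jointly concave for each $u$, which proves (a).

(b) We argue as Carlen and Lieb do in [6]. By (1) with $q=1-p$,
$$
p\operatorname{Tr}\Lambda(A^p)^{1/p}=\max_{B>0}\bigl\{\operatorname{Tr}\Lambda(A^p)B^{1-p}-(1-p)\operatorname{Tr}B\bigr\},
$$
with the maximum attained at $B=\Lambda(A^p)^{1/p}$. The expression in braces is jointly concave by (a). Maximizing a jointly concave function over one variable gives a concave function of the other. ∎

For a general positive $\Lambda$, the number $\omega(vv^*)$ can be negative, but it is nonnegative when $v$ is a product vector. Lemma 1 ensures that only product vectors occur in (3). This is why complete positivity is not needed.

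## 3. Proof of Theorem A

For $0<p,q\le1$, $\gamma=p+q$, $X,Y\in\mathbb P_l$ and $1\le k\le l$, write
$$
S_k(X,Y)=\sum_{j=1}^k\lambda_j(XY)^{1/\gamma}.
$$
The next formula separates $X$ from $Y$. The case $k=l$ is Zhang's formula [15]. Related compression formulas appear in [12, 16].

**Lemma 3.** *With $V,W$ ranging over $l\times k$ matrices,*
$$
S_k(X,Y)=\min_{V^*W=I_k}\Bigl\{\frac p\gamma\operatorname{Tr}(V^*XV)^{1/p}+\frac q\gamma\operatorname{Tr}(W^*YW)^{1/q}\Bigr\}. \tag{4}
$$

*Proof.* Replacing $(X,Y,V,W)$ by $(Y^{1/2}XY^{1/2},\,I,\,Y^{-1/2}V,\,Y^{1/2}W)$, we may assume that $Y=I$.

Let $V^*W=I_k$. Then $V$ and $W$ are injective, $U=V(V^*V)^{-1/2}$ is an isometry, and
$$
(V^*V)^{-1}=W^*UU^*W\le W^*W.
$$
By min–max, for $j\le k$,
$$
\lambda_j(X)\le\lambda_j(U^*XU)=\lambda_j\bigl(V^*XV\,(V^*V)^{-1}\bigr)\le\lambda_j(V^*XV\;W^*W).
$$
Now (1) gives "$\le$" in (4).

For equality, put $D=\operatorname{diag}(\lambda_j(X)^{1/\gamma})_{j\le k}$. Choose an isometry $U_0$ whose columns are eigenvectors of $X$, so that $U_0^*XU_0=D^\gamma$. Take $V=U_0D^{-q/2}$ and $W=U_0D^{q/2}$. Then $V^*W=I_k$, $V^*XV=D^p$ and $W^*W=D^q$. The expression in braces equals $\operatorname{Tr}D=S_k(X,I)$. ∎

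We also use the classical summation by parts from majorization theory.

**Lemma 4.** *Let $0<g_1\le\dots\le g_k$ be functions on a convex set, and suppose that $g_1+\dots+g_i$ is concave for every $i\le k$. Then $\sum_{j\le k}h(g_j)$ is concave for every nondecreasing concave $h:(0,\infty)\to\mathbb R$.*

*Proof.* Fix a point $z_0$, and let $w_j$ be the right derivative of $h$ at $g_j(z_0)$. Then $w_1\ge\dots\ge w_k\ge w_{k+1}:=0$. The tangent line inequality gives a constant $c$ such that
$$
\sum_jh(g_j)\le c+\sum_jw_jg_j=c+\sum_i(w_i-w_{i+1})(g_1+\dots+g_i),
$$
with equality at $z_0$. The right side is concave. Since $z_0$ is arbitrary, $\sum_jh(g_j)$ is a pointwise minimum of concave functions. ∎

**Proof of Theorem A.** By Lemma 4, it suffices to show that $\sum_{j\le k}\lambda_j(G(A,B))$ is jointly concave for every $k$. The matrix $G$ depends continuously on $(p,q)$ as long as $p+q\ne0$, so we may assume that neither exponent is zero.

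*Positive exponents.* The sum equals $S_k(\Phi(A^p),\Psi(B^q))$. Apply Proposition 2(b) to the strictly positive maps $V^*\Phi(\cdot)V$ and $W^*\Psi(\cdot)W$. Then (4) expresses the sum as a minimum of concave functions of $(A,B)$, so it is concave.

*Negative exponents.* Write them as $-p,-q$ with $0<p,q\le1$. The sum now equals $S_k(\Phi(A^{-p})^{-1},\Psi(B^{-q})^{-1})$. We reduce to the first case by Choi's inequality [7], as is also done in [16].

For $R\in\mathbb P_n$, define the strictly positive linear map
$$
\Phi_R(Z)=\Phi(R)^{-1}\Phi(RZR)\Phi(R)^{-1}.
$$
Then
$$
\Phi(Z^{-1})^{-1}\le\Phi_R(Z)\quad\text{for all }Z>0,\qquad\text{with equality if }R=Z^{-1}. \tag{5}
$$
The equality is immediate. For the inequality, take the spectral decomposition $R^{1/2}ZR^{1/2}=\sum_iz_iP_i$. We have
$$
\begin{pmatrix}\Phi(RZR)&\Phi(R)\\ \Phi(R)&\Phi(Z^{-1})\end{pmatrix}
=\sum_i\begin{pmatrix}z_i&1\\1&z_i^{-1}\end{pmatrix}\otimes\Phi(R^{1/2}P_iR^{1/2})\ge0,
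$$
and taking the Schur complement gives (5).

Since $S_k$ is nondecreasing in each argument, (5) yields
$$
S_k\bigl(\Phi(A^{-p})^{-1},\Psi(B^{-q})^{-1}\bigr)=\min_{R,R'>0}S_k\bigl(\Phi_R(A^p),\Psi_{R'}(B^q)\bigr).
$$
By the first case, this is a minimum of concave functions. ∎

**Proof of the Corollary.** We only need the standard fact that an operator monotone $h$ on $(0,\infty)$ is concave. The usual block matrix argument (cf. [3, Theorem V.2.5]) proves this without Löwner's theorem, as follows.

Let $0<a<c<b$, and let $\theta\in(0,1)$ satisfy $\theta a+(1-\theta)b<c$. Choose a rank-one projection $E\in\mathbb M_2$ with $E_{11}=\theta$. For large $d$,
$$
aE+b(I-E)\le\operatorname{diag}(c,d).
$$
Applying $h$ and comparing $(1,1)$ entries gives $\theta h(a)+(1-\theta)h(b)\le h(c)$. Letting $\theta\downarrow(b-c)/(b-a)$ proves that $h$ is concave.

Now apply Theorem A to $h(x)=f(x^{p+q})$ in the increasing case, and to $h(x)=-f(x^{p+q})$ in the decreasing case. ∎

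## 4. Operator means

The same ingredients prove Hiai's theorem on norms and anti-norms [11, Theorem 3.1]. This section is not needed for Theorem A.

A *symmetric norm* is a unitarily invariant norm. A *symmetric anti-norm* $\|\cdot\|_!$ is a nonnegative continuous functional on positive semidefinite matrices that is positively homogeneous, superadditive and invariant under unitary conjugation. We use three more standard facts.

- A Kubo–Ando mean $\sigma:\mathbb P_l\times\mathbb P_l\to\mathbb P_l$ is differentiable, homogeneous of degree one and jointly operator concave. Its adjoint $X\sigma^*Y=(X^{-1}\sigma Y^{-1})^{-1}$ is again a Kubo–Ando mean [13].
- For $0\le\alpha\le1$, the function $x^\alpha$ is operator monotone and operator concave [3, Chapter V].
- *Ky Fan dominance.* Let $X,Y\ge0$. If the sum of the $k$ largest eigenvalues of $X$ is at most that of $Y$ for every $k$, then $\|X\|\le\|Y\|$ for every symmetric norm [3, Theorem IV.2.2]. The same holds for sums of smallest eigenvalues and symmetric anti-norms [4, Lemma 4.2].

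**Theorem B.** *Let $p,q$ be as in Theorem A. Put $\delta=\max\{p,q\}$ if $p,q\ge0$, and $\delta=\min\{p,q\}$ if $p,q\le0$. For a Kubo–Ando mean $\sigma$, let*
$$
N(A,B)=\bigl(\Phi(A^p)\,\sigma\,\Psi(B^q)\bigr)^{1/\delta}.
$$
*Let $h:(0,\infty)\to[0,\infty)$.*

*(a) If $h$ is nondecreasing and concave, then $\|h(N(A,B))\|_!$ is jointly concave for every symmetric anti-norm.*

*(b) If $h$ is nonincreasing and convex, then $\|h(N(A,B))\|$ is jointly convex for every symmetric norm.*

Hiai's statement is the case where $h(x)=f(x^\delta)$ is operator monotone or operator monotone decreasing.

*Proof.* Put $r=|\delta|$, $\varepsilon=\delta/r$, and
$$
M(X,Y)=\bigl(\Phi(X^\varepsilon)\,\sigma\,\Psi(Y^\varepsilon)\bigr)^\varepsilon .
$$
Then $N(A,B)=M(A^{|p|},B^{|q|})^{1/r}$.

Let $\mathcal L$ be the set of strictly positive linear maps $\Lambda:\mathbb M_{n+m}\to\mathbb M_l$ such that $M(X,Y)\le\Lambda(X\oplus Y)$ for all $X,Y>0$. We claim that at any given $(X_0,Y_0)$, some $\Lambda\in\mathcal L$ gives equality.

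By concavity and Euler's identity, the derivative $L$ of a mean at a point is a linear map that dominates the mean everywhere and agrees with it at that point. In particular, $L(X,Y)>0$ for $X,Y>0$, so $L$ preserves order. Let $X,Y$ now denote the diagonal blocks of the argument of $\Lambda$.

- If $\varepsilon=1$, let $L$ be the derivative of $\sigma$ at $(\Phi(X_0),\Psi(Y_0))$. Define $\Lambda$ by $L(\Phi(X),\Psi(Y))$.
- If $\varepsilon=-1$, then $M(X,Y)=\Phi(X^{-1})^{-1}\sigma^*\,\Psi(Y^{-1})^{-1}$. Let $L$ be the derivative of $\sigma^*$ at $(\Phi(X_0^{-1})^{-1},\Psi(Y_0^{-1})^{-1})$. Define $\Lambda$ by $L(\Phi_{X_0^{-1}}(X),\Psi_{Y_0^{-1}}(Y))$, and use (5).

This proves the claim. Together with min–max, it gives
$$
\sum_{j\le k}\lambda_j(N(A,B))=\min_{\Lambda\in\mathcal L,\ U^*U=I_k}\operatorname{Tr}\bigl(U^*\Lambda(Z^r)U\bigr)^{1/r},
\qquad Z=A^{|p|/r}\oplus B^{|q|/r}.
$$
Each trace on the right is nondecreasing in $Z$, and is concave in $Z$ by Proposition 2(b). Also, $Z$ is operator concave in $(A,B)$. Hence the left side is jointly concave.

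Put $D(A,B)=\operatorname{diag}\bigl(h(\lambda_j(N(A,B)))\bigr)_{j\le l}$, which is unitarily equivalent to $h(N(A,B))$. In case (a), its diagonal entries are in increasing order, and Lemma 4 shows that the sum of the first $k$ entries is concave for each $k$. For pairs $z_1,z_2\in\mathbb P_n\times\mathbb P_m$ and $0\le\theta\le1$, Ky Fan dominance and superadditivity give
$$
\begin{aligned}
\|D(\theta z_1+(1-\theta)z_2)\|_!&\ge\|\theta D(z_1)+(1-\theta)D(z_2)\|_!\\
&\ge\theta\|D(z_1)\|_!+(1-\theta)\|D(z_2)\|_! .
\end{aligned}
$$
In case (b), the entries are in decreasing order, and Lemma 4 applied to $-h$ shows that their partial sums are convex. Both inequalities then hold in reverse for every symmetric norm. ∎
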